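\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Int}{\operatorname{Int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\begin{document}
\title{An exact critical exponent for scale invariant Poisson random fractal models in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fractal left uncovered by a scale invariant Poisson process of sets in $\BR^d$, and the phase transition at which it ceases to separate space. This is the sheet transition for $d\geq3$ and the connectivity transition for $d=2$. We prove that at the critical point, the probability that two distinct clusters join distance $r$ to distance one is comparable to $r^d$. This holds in every dimension, for all connected open shapes satisfying a volume condition, and also for Mandelbrot percolation in $d\geq3$. We deduce that critical clusters do not touch, and that the range of scales needed for percolation diverges faster than any power at the critical point.
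\end{abstract}

\section{Introduction}

A scale invariant Poisson process of sets leaves a random fractal uncovered. As the intensity grows, the fractal stops separating space, falls apart into dust, and finally disappears. The last transition is a covering problem and is well understood. Broman (\cite{Broman}) found its critical point for general shapes, and proved emptiness at that point under a boundary condition. For balls with arbitrary radii on the torus, an exact covering criterion was recently given by Zhou (\cite{Zhou}).

Much less is known about the other transitions. Their discontinuity was established for Mandelbrot percolation in \cite{CCD} and \cite{CCGS}, and for the connectivity transition of general models by Broman and Camia (\cite{BC}). As far as we are aware, exact exponents at these transitions appear in the literature only for the planar Brownian loop soup. There, Sheffield and Werner (\cite{SW}) identified the cluster boundaries through conformal invariance, and Gao, Nolin and Qian (\cite{GNQ}) obtained up-to-constants arm estimates. For the loop soup in $\BR^3$, Jego and Lupu (\cite{JL}) showed that there is a transition, and Gao (\cite{Gao}) showed that it is sharp.

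The purpose of this paper is to determine a critical exponent without planarity or conformal invariance. We show that the two-arm (or pivotal) exponent equals the dimension of the space, whatever the shapes are.

We now describe the models. Throughout, $d\geq2$, distances are taken in the maximum norm, $D(x,r)$ is the closed cube with centre $x$ and radius $r$, and $\CL$ is Lebesgue measure. Let $\nu_o$ be a finite non-zero measure on sets $H$ of diameter one containing the origin $o$.

\begin{assumption}\label{ass}
There is a $\theta>0$ such that $\nu_o$-almost every $H$ is open and connected, and satisfies $\CL(H\cap D(x,r))\geq\theta r^d$ for all $x\in H$ and $r\leq1$.
\end{assumption}
\noindent
No symmetry is required. Balls, boxes and von Koch snowflakes are all covered (see Section \ref{sec:ex}).

As in \cite{NW} and \cite{Broman}, let $\mu$ be the image of $\nu_o\times s^{-d-1}ds\times dx$, $0<s<1$, under $(H,s,x)\mapsto sH+x$. Let $\Phi$ be a Poisson process with intensity $\lambda\mu$, and put $\CC=\BR^d\setminus\bigcup_{G\in\Phi}G$. The critical point that we study is
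\[
\lambda_s:=\sup\{\lambda>0:\BP(\BR^d\setminus\CC\textrm{ is disconnected})>0\}.
\]
We write $\lambda_c$ for the supremum of the intensities at which $\CC$ has non-trivial connected components. All results below also hold for Mandelbrot percolation in $d\geq3$, with retention probability $p=e^{-\lambda}$.

A {\em chain} is a finite sequence of distinct sets in which consecutive sets intersect. The {\em clusters} of a family of sets are the classes of sets joined by chains. We identify chains and clusters with their unions when convenient. Our first statement describes the two phases. Its parts (i) and (ii) are in the spirit of \cite{CCGS,SW,JL,Gao}.

\begin{proposition}\label{prop:phases}
We have $0<\lambda_s<\infty$, and the following hold.
\begin{itemize}
\item[(i)] If $\lambda\leq\lambda_s$, then almost surely all clusters of $\Phi$ are bounded.
\item[(ii)] If $\lambda>\lambda_s$, then $\Phi$ is almost surely a single cluster. Moreover, for some $\delta>0$ the sets of diameter at least $\delta$ already have an unbounded cluster.
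\item[(iii)] We have $\lambda_c\geq(d-1)\lambda_s$, with equality if $d=2$.
\end{itemize}
\end{proposition}

For a family $\omega$, let $\omega(X)$ consist of the members that meet $X$. If $D',D$ are closed cubes with $D'\subset\Int D$, we call $D\setminus D'$ a {\em shell}. A chain or cluster {\em crosses} the shell if it meets both $D'$ and $D^c$. Define
\[
\CA(D',D):=\{\Phi(D\setminus D')\textrm{ has at least two crossing clusters}\}
\]
and $\pi_\lambda(r,R):=\BP(\CA(D(x,r),D(x,R)))$. For Mandelbrot percolation we average over $x\in[0,1]^d$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and suppose that Assumption \ref{ass} holds. For every $R>0$ there are $0<c<C<\infty$ such that
\[
c\,r^d\leq\pi_{\lambda_s}(r,R)\leq C\,r^d\qquad\textrm{for all }0<r<R.
\]
The upper bound holds for every $\lambda\leq\lambda_s$, with $C=C(\lambda,R)$.
\end{theorem}
\noindent
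{\bf Remark:} Thus the expected number of $r$-boxes per unit volume with two arms stays of order one, as for a critical branching process. In this sense $\lambda_s$ is a critical point for the {\em existence} of places where clusters touch. The next theorem says that there are no such places, just as the fractal in \cite{Broman} is empty at its critical point.

\begin{theorem}\label{thm:touch}
If $\lambda\leq\lambda_s$, then almost surely any two distinct clusters of $\Phi$ are at positive distance.
\end{theorem}

Let $\lambda(\delta)$ be the critical intensity for the existence of an unbounded cluster among the sets of diameter at least $\delta$.

\begin{theorem}\label{thm:length}
We have $\lambda(\delta)\downarrow\lambda_s$ as $\delta\downarrow0$, and there is a $c>0$ such that
\[
\lambda(\delta)-\lambda_s\geq\frac{c}{\log^2(1/\delta)}\qquad\textrm{for all }\delta\leq1/2.
\]
\end{theorem}
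\noindent
{\bf Remarks:} Equivalently, percolation at intensity $\lambda_s+\epsilon$ requires a ratio of at least $\exp(c/\sqrt\epsilon)$ between the largest and the smallest scale.

Some questions are left open. We do not prove a matching upper bound in Theorem \ref{thm:length}, or that the exponent exceeds $d$ for every $\lambda<\lambda_s$. For $d\geq3$ we have $\lambda_c>\lambda_s$, and we do not determine an exponent at $\lambda_c$.

\medskip

The idea is that if the expected number of two-arm boxes decayed, then the intensity could be raised at all scales without creating large clusters. If it grew, then large clusters would depend on arbitrarily small sets, although chains are finite. An exponent equal to $d$ and a singularity $\exp(c/\sqrt\epsilon)$ are what physicists predict when two renormalization fixed points merge (\cite{KLSS}). We borrow three techniques. Lemma \ref{lem:dense} adapts the sprinkling argument of Benjamini and Tassion (\cite{BT}). The hierarchy of shells in Proposition \ref{prop:stable} resembles the annulus structures of Garban, Pete and Schramm (\cite{GPS}). Lemma \ref{lem:glue} plays the role of the separation lemmas of Kesten (\cite{Kesten}) and of \cite{GNQ}.

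Section \ref{sec:prelim} contains the notation and the proof of Proposition \ref{prop:phases}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the other two theorems in Section \ref{sec:cons}. We end with examples.

\section{Models and preliminary results}\label{sec:prelim}

Constants $c,C$ may depend on the model and on $\lambda$, and may change from line to line. A chain of $\omega$ that crosses a shell $S$ has a crossing subchain in $\omega(S)$, namely any minimal one. Hence
\begin{equation}\label{eq:mono}
\CA(D',D)\subset\CA(E',E)\qquad\textrm{if }D'\subset E'\subset\Int E\textrm{ and }E\subset D.
\end{equation}

For Mandelbrot percolation with base $N\geq2$, the measure $\mu$ is counting measure on the closed $N$-adic cubes of side at most one. The fractal $\CC$ consists of the points with no neighbourhood covered by finitely many cubes of $\Phi$. In all our models the following holds almost surely.
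\begin{itemize}
\item[(P)] Any two points of a chain are joined by a polygonal path in the chain such that each point of the path, other than the endpoints, has a neighbourhood covered by a member of the chain, or by finitely many arbitrarily small members of $\Phi$ containing that point.
\end{itemize}
For open sets this is clear. For cubes, let the path run through the centres and through common $N$-adic points of consecutive cubes, and apply the Borel--Cantelli lemma at each $N$-adic point. By (P) and compactness, the components of $\BR^d\setminus\CC$ correspond to the clusters of $\Phi$.

\medskip\noindent{\bf Levels.}
Under Assumption \ref{ass} we dilate space by a factor $\rho\geq1$, so large that the sets of diameter in $[\rho/2,\rho)$ containing $D(o,2)$ have positive measure. We fix an integer $b\geq100\rho$, and give {\em level} $k$ to the sets of diameter in $[\rho b^{-k-1},\rho b^{-k})$. For Mandelbrot percolation, $\rho=1$, $b\geq100$ is a power of $N$, and level $k$ means side in $(b^{-k-1},b^{-k}]$. We write $\Phi_{\geq k}$, $\Phi_{<k}$ and so on for restrictions to ranges of levels. Then $b^k\Phi_{\geq k}$ has the law of $\Phi$, which is $\BZ^d$-invariant.

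A level $k$ {\em box} is a cube $Q=b^{-k}(z+U)$, where $z\in\BZ^d$ and $U:=[0,1]^d$. For $j\leq k$, $Q_j$ is the level $j$ box containing $Q$. Let $Q^t$ be the closed $t\rho b^{-k}$-neighbourhood of $Q$, and put $Q^*:=Q^{10}$. Note that $Q^*\subset Q_{k-1}^{1/10}$, and that a set of level at least $k$ meeting $Q^t$ lies in $Q^{t+1}$.

\medskip\noindent{\bf Tools.}
Decreasing events are positively correlated (the FKG inequality, \cite[Theorem 20.4]{LP}). If $q$ is the probability that $\Phi$ contains a finite subfamily of a given kind, then it contains $n$ such subfamilies without common members with probability at most $q^n$. This is the BK inequality of \cite{vdB}, applied to finitely many levels in a bounded region and followed by a monotone limit.

Let $\CE(Q)$ be the class of level $k$ sets $G$ for which $Q$ is the lexicographically first level $k$ box contained in $G$. These classes are disjoint and have the same positive measure. To {\em fill} $Q$ means to add an independent Poisson process on $\CE(Q)$, conditioned to be non-empty, if the class is not already represented. Filling a box produces a law with bounded density with respect to that of $\Phi$. So does deleting all sets in a class of bounded measure.

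\medskip

Call $\lambda$ {\em sparse} if for some shell and some $m$, with positive probability no chain of $\Phi_{\geq m}$ crosses the shell.

\begin{lemma}\label{lem:sparse}
Let $\lambda$ be sparse, $X$ bounded and $\delta>0$. Call a chain long if it meets $X$ and has diameter at least $\delta$.
\begin{itemize}
\item[(i)] With positive probability, $\Phi$ has no long chain.
\item[(ii)] The maximal number of long chains without common members has finite mean.
\item[(iii)] Almost surely, $\Phi_{\geq m}$ has no long chain when $m$ is large.
\item[(iv)] Almost surely, all clusters are bounded.
\end{itemize}
\end{lemma}
\begin{proof}
Take a box inside the hole of the given shell and rescale. For large $k$ and every level $k$ box, we find that with positive probability all chains of $\Phi_{\geq k}$ meeting the box have diameter less than $\delta$. By FKG, with positive probability this holds for all boxes meeting $X$, while no set of $\Phi_{<k}$ comes within distance $\delta$ of $X$. This gives (i). Part (ii) follows by BK, and (iii) follows from (ii) because chains are finite.

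For $L=b^m$, call $z\in L\BZ^d$ open if a chain crosses $D(z,2L)\setminus D(z,L)$. By (iii) and scaling, this has probability tending to zero as $m\to\infty$. Counting paths gives a $p_0=p_0(d)>0$ such that a $10L$-dependent site process on $L\BZ^d$ with marginals at most $p_0$ has no infinite open path, diagonal steps allowed. An unbounded cluster would produce such a path.
\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $\lambda$ is not sparse, and let $D$ be a cube which is a finite union of boxes. Almost surely, any two members of $\Phi(\Int D)$ are joined by a chain whose other members lie in any prescribed neighbourhood of $D$.
\end{lemma}
\begin{proof}
Let $k$ be large, $\ell=b^{-\lfloor k/2\rfloor}$, $w=\ell b^k$ and $T=k^2$. For $0\leq t\leq T$, let $D_t$ be the closed $4(T-t)\ell$-neighbourhood of $D$. Since $\lambda$ is not sparse, each level $k$ box $B\subset D_0$ is met by a chain $\Gamma_B$ of $\Phi_{>k}$ with diameter in $[\ell,2\ell]$. Condition on $\Phi_{>k}$, and reveal level $k$ in $T$ independent rounds of equal intensity. After $t$ rounds, call $B,B'$ equivalent if $\Gamma_B,\Gamma_{B'}$ are connected by the chosen chains and the revealed level $k$ sets meeting $D_0$. Let $n_t$ be the number of classes with a box in $D_t$.

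Suppose that after $t$ rounds the boxes of $D_{t+1}$ are not all equivalent, and fix a class with a box in $D_{t+1}$. Colour a box of $D_t$ and its chain red if the box is in this class, and blue otherwise. We claim that there are at least $c\sqrt w$ pairs of equal or adjacent boxes in $D_t$, one met by a red chain and the other by a blue one. Indeed, $D_t$ contains a chain of each colour, and each of the two meets at least $w$ boxes. If half the boxes met by one of them have the opposite colour, we are done. Otherwise each colour has at least $w/2$ boxes. In a discrete cube, a set of $v$ vertices, at most half of the total, has at least $cv^{(d-1)/d}$ boundary edges (\cite{BL}), and the claim follows.

Except with probability $\exp(-c\sqrt w/T^2)$, the next round therefore contains sets from the classes $\CE(\cdot)$ of both boxes of such a pair. Our class then merges with another class having a box in $D_t$. If this happens for every class, then $n_{t+1}\leq n_t/2$. Since $n_0\leq Cb^{dk}<2^T$, a union bound shows that all boxes of $D$ end up equivalent with probability tending to one. Almost surely this happens for infinitely many $k$. Each member of $\Phi(\Int D)$ contains a level $k$ box of $D$ when $k$ is large, and the lemma follows.
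\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phases}]
Let $a_n$ be the probability that a chain of $\Phi_{<n}$ crosses $U^1\setminus U$. If no level $0$ set meets $U^1$, such a crossing forces crossings of $B^1\setminus B$ by $\Phi_{\geq1}$ for two level $1$ boxes $B$ that meet $U^1$ and have disjoint $B^2$. Hence $a_{n+1}\leq C\lambda+Ca_n^2$. As $a_0=0$, small $\lambda$ are sparse. Large $\lambda$ are not, since the level $0$ sets percolate.

Suppose that $\lambda$ is not sparse. By Lemma \ref{lem:dense}, $\Phi$ is one cluster. Call $z\in\BZ^d$ good if $\Phi_{\leq h}(\Int D(z,1))$ is non-empty and $\Phi_{\leq h}(\Int D(z,2))$ lies in one cluster of $\Phi_{\leq m}(D(z,3))$. The probability of this is arbitrarily close to one if first $h$ and then $m$ are large, and it is continuous in $\lambda$. A finite range process of high enough density percolates (\cite{LSS}). So $\Phi_{\leq m}$ has an unbounded cluster at $\lambda$ and at slightly smaller intensities, which are then not sparse by Lemma \ref{lem:sparse}(iv). It follows that the sparse intensities are exactly those in $(0,\lambda_s]$, and (i) and (ii) are proved.

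For (iii), superpose $d-1$ independent processes of intensity $\lambda_s$. With positive probability, none of them has a chain of diameter at least $1/2$ meeting $U$. Keep only the levels up to $n$. In the Mandelbrot case, enlarge the cubes slightly to open sets without creating new intersections. Let $V_i$ be the union of $U\cap\{x_i<1/4\}$ and the traces on $U$ of the clusters of the $i$th process that meet this set. The boundary of $V_i$ in $U$ avoids that process and separates the $i$th pair of opposite faces. Any $d$ closed sets separating the $d$ pairs of faces have a common point (\cite[Chapter IV]{HW}). Hence the intersection of our $d-1$ boundaries contains a continuum joining the last pair of faces. Letting $n\to\infty$, we obtain such a continuum in $\CC$.

Finally, if $d=2$ and $\lambda>\lambda_s$, then Lemma \ref{lem:dense} and (P) give arbitrarily small circuits in $\BR^2\setminus\CC$ around every point. Thus $\CC$ is totally disconnected.
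\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $0<\lambda\leq\lambda_s$.

\subsection{Counting pinched boxes}

Large sets passing near a small box make different scales dependent. We handle this by allowing the worst possible large sets. An {\em environment} $\eta$ is a finite family of sets $sH+x$, with $s\geq\rho$ and $H$ as in Assumption \ref{ass}. For Mandelbrot percolation it is a finite family of closed cubes with vertices in $\BZ^d$. Its members are given level $-1$. Under $\BP^\eta$, all events refer to $\Phi\cup\eta$.

A level $k$ box $Q$ is {\em pinched in} $Q_j$, for $j<k$, if $\CA(Q^*,Q_j^1)$ occurs. Every box is pinched in itself. Let $N_k$ be the number of level $k$ boxes pinched in $U$, and put
\[
u_k:=\sup_\eta\BE^\eta[N_k].
\]
For $P$ of level $k$, let $\CF(P)$ be generated by all sets except those of level at least $k$ that meet $P^1$. The excluded sets lie in $P^2$, so $\CF(P)$ determines whether $P$ is pinched in $P_j$. After rescaling, the sets of lower level meeting $P^1$ form an environment. Therefore
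\begin{equation}\label{eq:cond}
\sum_{Q\subset P\textrm{ of level }k+l}\BP^\eta(Q\textrm{ is pinched in }P\mid\CF(P))\leq u_l,
\end{equation}
and with \eqref{eq:mono} we get
\begin{equation}\label{eq:sub}
u_{k+l}\leq u_ku_l.
\end{equation}
The next lemma shows that pinched boxes avoid much larger sets.

\begin{lemma}\label{lem:bdry}
For every $\eta$, the expected number of level $k$ boxes $Q$ that are pinched in $U$, and for which $Q^*$ meets a member of $\eta$, is at most $g_k:=Ce^{-ck}$. The constants do not depend on $\eta$.
\end{lemma}
\begin{proof}
We may assume that $k\geq2$ and that all members of $\eta$ meet $U^1$. Each has volume at least $c$ in $U^2$, so at most $C$ of them are pairwise disjoint. It is thus enough to fix one cluster $H$ of $\eta$ and count the boxes with $Q^*\cap H\neq\emptyset$.

Put $\omega=\Phi\cup\eta$ and $S=U^1\setminus U^{1/2}$. Let $\Psi$ consist of the members of $\omega(U^1)$ disjoint from $H$. At most $C$ crossing clusters of $\Psi(S)$ contain a member of $\eta$. By Lemma \ref{lem:sparse}(ii), the expected total number of crossing clusters is therefore at most $C$.

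Suppose that $Q$ is counted. The members of $H$ are too large to fit in $Q^*$, so they lie in one cluster of $\omega(U^1\setminus Q^*)$. Hence this family has a crossing cluster $A$ disjoint from $H$, and $A$ contains a crossing cluster $\Gamma$ of $\Psi(S)$. We charge $Q$ to $\Gamma$.

Condition on $\Psi$ and fix $\Gamma$. Enumerate its cluster in $\Psi$ as $G_1,G_2,\ldots$, so that each $G_n$ belongs to $\Gamma$ or meets an earlier set. Consider the level $k$ boxes $B\subset U$ such that $B^*$ meets both this cluster and $H$. List them as $B(1),B(2),\ldots$ in increasing order of the index $n_i$ of the first set meeting $B(i)^*$, and choose $x_i\in G_{n_i}\cap B(i)^*$.

If $Q=B(i)$ is charged to $\Gamma$, then none of $G_1,\ldots,G_{n_i}$ is contained in $Q^*$. They all belong to $A$, and so $x_1,\ldots,x_i\in A$. Consequently no set of $\Phi_{\leq k-2}$ contains one of these points and meets $H$. Such a set would not fit in $Q^*$, and would join $A$ to $H$.

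Now $d(x_h,H)<b^{-j}$ for every $j\leq k-2$. Hence the level $j$ sets that contain $x_h$ and meet $H$ have measure at least $c$. To see this, use the sets containing $D(x_h,b^{-j})$, or for Mandelbrot percolation a level $j$ box containing $x_h$. A set of level $k-2$ contains $x_h$ for at most $C$ values of $h$. The forbidden sets thus have measure at least $c(k+i)$. Since they meet $H$, they are independent of $\Psi$. So $B(i)$ is charged to $\Gamma$ with conditional probability at most $e^{-c(k+i)}$. Summing over $i$ and $\Gamma$ finishes the proof.
\end{proof}

For $0\leq i\leq j\leq k$, conditioning on $\CF(Q_j)$ and then on $\CF(Q_i)$ gives
\begin{equation}\label{eq:large}
\sum_{Q}\BP^\eta(Q\textrm{ is pinched in }U,\textrm{ a set of level}<i\textrm{ meets }Q_j^*)\leq u_i\,g_{j-i}\,u_{k-j},
\end{equation}
where $Q$ runs over the level $k$ boxes in $U$.

\subsection{Lower bound}

\begin{proposition}\label{prop:stable}
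Let $\chi_n=\sum_{i<n}u_i$. There is a $c_0>0$ such that if $\epsilon\leq c_0\chi_n^{-2}$, then at intensity $\lambda+\epsilon$ the sets of level less than $n$ almost surely have no unbounded cluster.
\end{proposition}
\begin{proof}
Let $\Phi$ have intensity $\lambda\mu$, and let $\Sigma$ be an independent process with intensity $\epsilon\mu$ on the levels less than $n$. Pinching always refers to $\Phi$. We define {\em sources} and {\em bad} boxes by downward induction, with none at levels $n$ and higher. A box $Q$ of level $j<n$ is a source if
\begin{itemize}
\item[(a)] a set of $\Sigma$ of level $j$ or $j+1$ meets $Q^2$, or
\item[(b)] two bad boxes $B,B'$ of level $j+2$ meet $Q^1$ and satisfy $B^*\cap(B')^*=\emptyset$.
\end{itemize}
It is bad if some source, possibly $Q$ itself, is pinched in $Q$.

\medskip\noindent{\em Step 1: bad boxes are rare.}
By induction, both properties of a level $j$ box $Q$ are determined by $\Phi(Q^2)$ and $\Sigma_{\geq j}(Q^2)$. Given $\Phi_{<j}$, they depend only on sets contained in $Q^*$. In particular they are conditionally independent of the event that $Q$ is pinched in $Q_k$. Let $p_j$ and $q_j$ be the essential suprema, over all such $Q$, of the conditional probabilities given $\Phi_{<j}$ of being a source and of being bad. The two boxes in (b) are independent given $\Phi_{<j+2}$. Using \eqref{eq:cond}, we obtain
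\[
q_k\leq\sum_{j=k}^{n-1}u_{j-k}\,p_j,\qquad p_j\leq C(\epsilon+q_{j+2}^2).
\]
If $q_j\leq\sqrt\epsilon$ for all $j>k$, then $q_k\leq2C\epsilon\chi_n\leq\sqrt\epsilon$, provided that $c_0$ is small. Hence $q_0\leq\sqrt\epsilon$.

\medskip\noindent{\em Step 2: the sets of $\Sigma$ that are needed lie in bad boxes.}
Suppose that $\Phi\cup\Sigma$ crosses a shell $W$. Take a crossing chain with as few members of $\Sigma$ as possible, and let $S$ be the family of these members. We claim the following. {\em Let $x\in G\in S$, and let $Q$ be a level $k$ box containing $x$ with $Q^2\subset W$. If no member of $S$ of level less than $k$ meets $Q^2$, then $Q$ is bad.}

The claim is vacuous for $k\geq n$, and we use downward induction. Let $Q=Q_k\supset Q_{k+1}\supset\cdots$ be boxes containing $x$. The one with the level of $G$ is a source, so there is a smallest $j\geq k$ for which $Q_j$ is a source, and $G\subset Q_j^1$. If $j=k$ we are done, so let $j>k$. For $k\leq i<j$, the hypothesis and the failure of (a) for $Q_k,\ldots,Q_i$ show that no member of $S$ of level at most $i+1$ meets $Q_i^2$.

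Suppose that a member of $S$ contains a point $y\in Q_i^1\setminus Q_{i+1}^1$, where $k\leq i<j$. Take level $i+2$ boxes $B\ni x$ and $B'\ni y$. Both $B^2$ and $(B')^2$ lie in $Q_i^2$, so both boxes are bad by induction. Also $d(x,y)>\rho b^{-i-1}$, so $B^*\cap(B')^*=\emptyset$. Then $Q_i$ is a source, which is false.

Thus no member of $S$ meets $Q_k^1\setminus Q_j^*$. The parts of our chain before and after $G$ both cross this shell, and so each has a crossing subchain in $\Phi(Q_k^1\setminus Q_j^*)$. These subchains lie in different clusters of that family, since otherwise we could bypass $G$ and reduce $S$. So $Q_j$ is pinched in $Q$, which proves the claim.

\medskip\noindent{\em Step 3: conclusion.}
Call $z\in L\BZ^d$ open if $\Phi$ crosses $D(z,2L)\setminus D(z,L)$ or a bad level $0$ box meets $D(z,2L)$. Choose first $L$ large and then $c_0$ small. As in the proof of Lemma \ref{lem:sparse}(iv), there is then no infinite open path. Apply Step 2 with $W=D(o,R)\setminus D(o,r)$ and $k=0$. If the minimal chain meets $D(z,L)$ and $D(z,3L)\subset W$, then $z$ is open. A crossing of $W$ therefore yields an open path from $D(o,r+5L)$ to $D(o,R-5L)^c$. For each $r$, this almost surely fails when $R$ is large.
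\end{proof}

At $\lambda=\lambda_s$ we must have $\sum_iu_i=\infty$, since otherwise Proposition \ref{prop:stable} would contradict Proposition \ref{prop:phases}(ii). By \eqref{eq:sub}, a single value $u_k<1$ would make the sum finite. Hence
\begin{equation}\label{eq:lower}
u_k\geq1\quad\textrm{for all }k,\textrm{ when }\lambda=\lambda_s.
\end{equation}

\subsection{Upper bound}

We first rule out exponential growth of $u_k$. We then show that unbounded growth would have to be exponential.

\begin{lemma}\label{lem:subexp}
We have $\beta:=\lim_ku_k^{1/k}\leq1$.
\end{lemma}
\begin{proof}
The limit exists by \eqref{eq:sub}. We start with the bound
\begin{equation}\label{eq:second}
\BE^\eta[N_k^2]\leq Cu_k+C\sum_{i=1}^ku_{i-1}u_{k-i}^2.
\end{equation}
Pairs of level $k$ boxes $Q,B$ with $Q^2\cap B^2\neq\emptyset$ give the first term. For any other pair, let $i$ be the first level with $Q_i^2\cap B_i^2=\emptyset$. Both of these cubes lie in $Q_{i-1}^*$, and given $Q_{i-1}$ there are at most $C$ choices of $(Q_i,B_i)$. If $Q$ and $B$ are pinched in $U$, then $Q_{i-1}$ is pinched in $U$, $Q$ in $Q_i$, and $B$ in $B_i$. Condition on all sets except those of level at least $i$ that meet $Q_i^1\cup B_i^1$. The first event is then determined and the other two are independent, so \eqref{eq:cond} gives \eqref{eq:second}.

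Suppose that $\beta>1$, and fix $\gamma\in(\sqrt\beta,\beta)$. Since $u_k\gamma^{-k}\to\infty$, infinitely many $k$ satisfy
\begin{equation}\label{eq:record}
u_{k-i}\leq\gamma^{-i}u_k\qquad\textrm{for }0\leq i\leq k.
\end{equation}
For such $k$, choose $\eta$ with $\BE^\eta[N_k]\geq u_k/2$. Fix $j$ with $g_j\leq1/4$. By \eqref{eq:large}, the boxes $Q$ for which $Q_j^*$ meets $\eta$ contribute at most $u_k/4$. Passing to a subsequence, we find a fixed level $j$ box $P$ such that, with no environment, the expected number of level $k$ boxes pinched in $P$ is at least $cu_k$.

Call a box $B\subset P$ {\em cutting} if two distinct crossing clusters of $\Phi(P^1\setminus B^*)$ lie in the same cluster of $\Phi(P^1)$. Let $X_k$ be the number of cutting boxes of level $k-1$. If $Q$ of level $k$ is pinched in $P$, fill all level $k$ boxes meeting $Q^*$. The added sets lie in $Q_{k-1}^*$, and $Q_{k-1}$ becomes cutting. Hence $\BE[X_k]\geq cu_k$. Cutting boxes are pinched in $P$, so \eqref{eq:second}, applied with $k-1-j$ in place of $k$, and \eqref{eq:record} give
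\[
\BE[X_k^2]\leq Cu_k+Cu_k^2\sum_{i\geq1}u_{i-1}\gamma^{-2i}\leq Cu_k^2.
\]
Thus $\BP(X_k>0)\geq c$ for infinitely many $k$.

On the other hand, $\Phi(P^1\setminus P^{1/2})$ almost surely has finitely many crossing clusters. For each pair of them lying in one cluster of $\Phi(P^1)$, fix a connecting chain. If $B^*$ is smaller than all members of these chains, then the chains belong to $\Phi(P^1\setminus B^*)$, and $B$ is not cutting. So almost surely $X_k=0$ for large $k$, a contradiction.
\end{proof}

Fix $K\geq1$, and call $k$ {\em regular} if $u_i\leq Ku_k$ for all $i\leq k$. Choose first $j\geq2$ and then $J>j+1$ so large that
\begin{equation}\label{eq:jJ}
K\big(u_1g_{j-1}+g_j+u_jg_{J-j}+u_{j+1}g_{J-j-1}\big)\leq1/4.
\end{equation}
A box $P$ of level $k>J$ is {\em clear} if no set of level less than $k-j$ meets $P_{k-1}^*$, and no set of level less than $k-J$ meets $P_{k-j}^*$.

\begin{lemma}\label{lem:glue}
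For every $\epsilon>0$ there is a $c_\epsilon>0$ with the following property. Let $\eta$ be an environment, $P$ a box of level $k>J$, $D$ a cube with $P_{k-J}^*\subset\Int D$, and $l>J$ regular. Then
\[
\sum_{Q}\BP^\eta(\CA(Q^*,D))\geq c_\epsilon u_l\Big(\BP^\eta(\CA(P^*,D),\ P\textrm{ clear})-\epsilon\,\BP^\eta(\CA(P_{k-J}^*,D))\Big),
\]
where $Q$ runs over the level $k+l$ boxes in $P$.
\end{lemma}
\begin{proof}
Rescale so that $P=U$, lowering all levels by $k$. Write $\omega$ for the whole configuration and $\BP$ for its law. Let $E_{\rm out}$ be the event that $\CA(U^*,D)$ occurs and $U$ is clear. For $Q\subset U$ of level $l$, let $E_{\rm in}(Q)$ be the event that, in the configuration $\Phi_{\geq0}$, the box $Q$ is pinched in $Q_j$ and no set of level at most $j$ meets $Q_J^*$. This depends only on sets of non-negative level inside $U^2$, so it is independent of $E_{\rm out}$. Use an environment attaining half of $u_l$, and discard the boxes for which it meets $Q_j^*$. By \eqref{eq:large} and \eqref{eq:jJ},
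\begin{equation}\label{eq:in}
\sum_Q\BP(E_{\rm in}(Q))\geq u_l/2-g_ju_{l-j}-u_{j+1}g_{J-j-1}u_{l-J}\geq u_l/4.
\end{equation}
We use the nested regions $Z_0\subset Z\subset Y_0\subset Y\subset W$ given by
\begin{gather*}
Z_0=U^{11}\setminus\Int Q_j^{2/3},\qquad Z=U^{12}\setminus Q_j^{1/3},\\
Y_0=U^{2b^j}\setminus\Int Q_J^*,\qquad Y=U^{3b^j}\setminus Q_J^5,\qquad W=U^{4b^j}\setminus Q_J^2.
\end{gather*}
Let $\omega_1$ be obtained by deleting the sets with level in $[-j,-1]$ that meet $U^*$. On $E_{\rm out}\cap E_{\rm in}(Q)$, no member of $\omega_1$ of negative level meets $U^*$, and every member of $\omega_1(Z)$ lies in $Y_0$.

A {\em surgery} consists of an integer $m\geq0$ and finitely many boxes $B$ of a common level greater than $m$, with $B^1\subset Y$. It deletes from $\omega_1$ the sets of level at most $m$ that meet $Z$ and lie in $Y$, and then fills the boxes. It {\em succeeds} if the result belongs to $\CA(Q^*,D)$. For each of the finitely many positions of $Q_J$, fix an enumeration of the surgeries.

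\medskip\noindent{\em Step 1: almost surely on $E_{\rm out}\cap E_{\rm in}(Q)$, some surgery succeeds.}
Let $A^\pm$ be two crossing clusters of $\omega(D\setminus U^*)$, and $I^\pm$ two crossing clusters of $\Phi_{\geq0}(Q_j^1\setminus Q^*)$. Using (P), take paths in $A^\pm$ from $D^c$ and paths in $I^\pm$ from $Q^*$, each stopped when it first reaches $Z_0$. Join them by two disjoint paths in $Z_0$. After relabelling, we obtain disjoint paths $\gamma^\pm$ from $D^c$ to $Q^*$, with outer part in $A^\pm$ and inner part in $I^\pm$.

Choose $\delta>0$ with $3\delta$ smaller than $d(\gamma^+,\gamma^-)$, $d(Z_0,Z^c)$ and $d(Y_0,Y^c)$. By (P) and compactness, we may also require that the closed $\delta$-neighbourhoods of the outer and inner parts of $\gamma^\pm\cap Y_0$ lie in $A^\pm$ and $I^\pm$ respectively. By Lemma \ref{lem:sparse}(iii), choose $m$ so that every chain of $\Phi_{>m}$ meeting $Y$ has diameter less than $\delta$. Fill the boxes that meet $(\gamma^+\cup\gamma^-)\cap Y_0$, at a level so high that $B^1$ has diameter less than $\delta$.

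The parts of $\gamma^\pm$ that have lost their cover lie in $Y_0$. After the surgery, each path is therefore covered by finitely many sets meeting $D\setminus Q^*$, and lies in a crossing cluster. Suppose that the two clusters coincide. Let $V^\pm$ be the union of $\gamma^\pm$ and the closed $\delta$-neighbourhood of $\gamma^\pm\cap Y_0$. Take a minimal chain $\Gamma$ in the cluster meeting both $V^+$ and $V^-$. Its diameter exceeds $\delta$. It contains no added set, since each of those lies in $V^+$ or in $V^-$.

All surviving sets that meet $Z$ have level greater than $m$. If $\Gamma$ came within distance $\delta$ of $Z_0$, it would thus have diameter less than $\delta$. Hence it keeps away from $Z_0$, and lies either outside $U^{11}$ or inside $Q_j^{2/3}$. In the first case it joins $A^+$ to $A^-$ in $\omega(D\setminus U^*)$. In the second it joins $I^+$ to $I^-$ in $\Phi_{\geq0}(Q_j^1\setminus Q^*)$. Both are impossible.

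\medskip\noindent{\em Step 2: the index of the surgery can be bounded locally.}
Let $\zeta$ consist of the members of $\omega_1(W)$ of level at least $-J$. On $E_{\rm out}$ this is all of $\omega_1(W)$. We also include the auxiliary samples used for filling in the information carried by $\zeta$. Let $\zeta^\circ$ and $\omega^\circ$ be the members of $\zeta$ and of $\omega_1(D\setminus Q^*)$ that are not contained in $Y$. No surgery changes these families.

By Lemma \ref{lem:sparse}(ii), only finitely many clusters of $\zeta^\circ$ meet both $Y$ and $W^c$. Call them terminals. On $E_{\rm out}$, any other cluster of $\zeta^\circ$ meeting $Y$ lies in $W$ and is a cluster of $\omega^\circ$. Let the {\em pattern} record which terminals lie in the same cluster of $\omega^\circ$, which of these clusters meet $Q^*$, and which meet $D^c$. A crossing cluster meets $Y$, and so is made of sets contained in $Y$ and of clusters of $\omega^\circ$ meeting $Y$. Hence, on $E_{\rm out}$, the success of any surgery is determined by $\zeta$ and the pattern.

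Given $\zeta$ there are finitely many patterns. So there is a finite $n(\zeta)$ such that if some surgery succeeds, then one of the first $n(\zeta)$ does. The law of $\zeta$ depends only on the position of $Q_J$. We can therefore choose $n$, independently of $k,l,\eta$ and $D$, with $\BP(n(\zeta)>n)\leq\epsilon b^{-dJ}/(4K)$.

\medskip\noindent{\em Step 3: summation.}
The members of $\zeta$ lie in $U_{-J}^*$, so $\zeta$ is independent of $\CA(U_{-J}^*,D)$. Neither involves the sets of level at least $J$ that meet $Q_J^1$. On $E_{\rm in}(Q)$, the box $Q$ is pinched in $Q_J$ for $\Phi_{\geq0}$. By \eqref{eq:cond},
\[
\sum_Q\BP(E_{\rm out}\cap E_{\rm in}(Q),\ n(\zeta)>n)\leq\frac{\epsilon u_{l-J}}{4K}\BP(\CA(U_{-J}^*,D))\leq\frac{\epsilon u_l}4\BP(\CA(U_{-J}^*,D)).
\]
Each of the first $n$ surgeries produces a law with bounded density, and so
\[
\BP(\CA(Q^*,D))\geq c(n)\,\BP(E_{\rm out}\cap E_{\rm in}(Q),\ n(\zeta)\leq n).
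\]
Summing over $Q$ and using \eqref{eq:in} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:bounded}
For every $\lambda\leq\lambda_s$ we have $\sup_ku_k<\infty$.
\end{proposition}
\begin{proof}
Take $K=1$, let $k>J$ be regular, and choose $\eta$ with $\BE^\eta[N_k]\geq u_k/2$. By \eqref{eq:large} and \eqref{eq:jJ}, the boxes that are not clear contribute at most
\[
u_{k-j}g_{j-1}u_1+u_{k-J}g_{J-j}u_j\leq u_k/4.
\]
Apply Lemma \ref{lem:glue} with $D=U^1$, $l=k$ and $\epsilon=b^{-dJ}/8$, and sum over $P\subset U$. This gives
\[
u_{2k}\geq c_\epsilon u_k(u_k/4-u_{k-J}/8)\geq c_1u_k^2.
\]
Suppose that $v_k:=\max_{i\leq k}u_i$ is unbounded. For large $k$ the maximum is attained at a regular index greater than $J$, so $v_{2k}\geq c_1v_k^2$. Choosing $k$ with $c_1v_k\geq2$, we get $c_1v_{2^nk}\geq2^{2^n}$ for all $n$. This contradicts Lemma \ref{lem:subexp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
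By \eqref{eq:mono} it suffices to consider small $r$, and in every model we may average over $x\in U$. Fix $h$ with $2\rho b^{-h}\leq R$, and let $b^{-k-1}<r\leq b^{-k}$. If $x$ lies in the level $k$ box $Q$, then $\CA(D(x,r),D(x,R))$ implies that $Q$ is pinched in $Q_h$. Hence $\pi_\lambda(r,R)\leq b^{-dk}b^{dh}u_{k-h}\leq Cr^d$.

Let $\lambda=\lambda_s$ and $K=\sup_ku_k$. By \eqref{eq:lower}, every index is regular. Take a cube $D\supset U^1$ containing $D(x,R)$ for all $x\in U$, and a box $P\subset U$ of level $J+1$. We have
\[
a:=\BP(\CA(P^*,D),\ P\textrm{ clear})>0.
\]
Indeed, with positive probability all chains meeting $D$ are very small, and we can then fill very small boxes along two disjoint segments from $P$ to $D^c$. Lemma \ref{lem:glue}, with $\eta=\emptyset$ and $\epsilon=a/2$, shows that $\sum_Q\BP(\CA(Q^*,D))\geq c$, where $Q\subset U$ runs over the boxes of any level $k>2J+1$. Take the smallest $k$ for which $Q^*$ has diameter at most $r$. For $x\in Q$ we have $\CA(Q^*,D)\subset\CA(D(x,r),D(x,R))$, and so $\pi_{\lambda_s}(r,R)\geq cb^{-dk}\geq cr^d$.
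\end{proof}

\section{Proofs of Theorems \ref{thm:touch} and \ref{thm:length}}\label{sec:cons}

The first proof follows the principle of \cite[Lemma 2.1]{Broman}: a bounded number of surviving boxes can all be killed at a bounded cost.

\begin{proof}[Proof of Theorem \ref{thm:touch}]
Suppose that the statement fails. By countability, we can find $h$, a cube $D$ and a rule selecting two sets $G,G'$ from $\Phi_{\leq h}$ with the following property. With probability $p>0$, their clusters $A,B$ are distinct, $A\subset D$, and $d(A,B)=0$.

On this event, call a box $Q$ a {\em contact} if it meets $\overline A$ and $Q^*$ meets $B$. Both clusters have diameter at least $b^{-h-1}$, so a contact of level $k>h+2$ is pinched in $Q_{h+2}$. By Proposition \ref{prop:bounded}, the expected number of level $k$ contacts is at most $C$. Call such a contact {\em exposed} if a set of level at most $k-j$ meets $Q^*$. By \eqref{eq:large}, for $k-j\geq h+2$ the expected number of exposed level $k$ contacts is at most $Ce^{-cj}$. We can therefore fix $M$ and $j\geq1$ so that for all large $k$, with probability at least $p/2$, the event above occurs, there are at most $M$ contacts of level $k$, and no contact of level $k$ or $k+j$ is exposed.

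Put $r=b^{-k}$ and $\delta=b^{-k-j}$, and let $V$ be the closed $r$-neighbourhood of $A$. Reveal $\Phi_{\leq k-j}$, and then explore $A$. Next explore the cluster $B'$ of $G'$ in the family made of $G'$ and the sets not contained in $V$. Put $T=B'\cap V$. Let $F$ be the event, determined by this exploration, that
\begin{itemize}
\item $G'\notin A$, and $T$ is non-empty and covered by $M$ cubes $Q^*$ of level $k$;
\item no set of level at most $k-j$ comes within distance $r$ of $T$;
\item $d(A,B')\geq\delta$.
\end{itemize}
The event of probability at least $p/2$ above implies $F$. Indeed, a chain from $G'$ to $V$ belongs to $B'$ up to and including its first member meeting $V$, so $T\neq\emptyset$. Each point of $T$ is within distance $r$ of a level $k$ contact, which gives the first two items. A member of $B'$ at distance less than $\delta$ from $A$ meets $Q^*$ for a level $k+j$ contact $Q$. It then has level greater than $k$ and lies in $V$, which is impossible.

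The explorations proceed generation by generation, and each step reveals $\Phi$ on a class determined by the earlier steps. So the unrevealed sets form a Poisson process on levels greater than $k-j$, with intensity at most $\lambda\mu$. Apply Lemma \ref{lem:sparse}(i), scaling and FKG. On $F$, with conditional probability at least $c(M,j)>0$, every chain of unrevealed sets meeting $T$ has diameter less than $\delta/2$.

Every member of $B\setminus B'$ is reached by a chain in $B\setminus B'$ whose first member meets $B'$. That first member lies in $V$, and hence meets $T$. On the event just described, the chain cannot reach a set of level at most $k-j$, and it stays within distance $\delta/2$ of $T$. Therefore
\[
\BP(0<d(A,B)\leq b^{-k})\geq c(M,j)\,p/2
\]
for all large $k$. The left hand side tends to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
The convergence follows from Proposition \ref{prop:phases}. Sets of diameter at least $\delta$ have level less than some $n\leq C\log(1/\delta)$. At $\lambda_s$ we have $\chi_n\leq Cn$ by Proposition \ref{prop:bounded}, and Proposition \ref{prop:stable} gives $\lambda(\delta)\geq\lambda_s+cn^{-2}$.
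\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}Balls, convex bodies and snowflakes.\end{example}
\noindent
If $H$ is convex of diameter one, $x\in H$ and $r\leq1$, then $x+r(H-x)\subset H\cap D(x,r)$. Assumption \ref{ass} thus holds for any distribution of open convex shapes with volume bounded below. In particular, the two-arm exponent of the fractal ball model in $\BR^3$ at $\lambda_s$ is exactly $3$. The assumption also holds for the open von Koch snowflake, each point of which is within distance $C3^{-n}$ of an inscribed triangle of side $c3^{-n}$.

\begin{example}Mandelbrot percolation in $d\geq3$.\end{example}
\noindent
A sheet is present when the complement of the fractal does not join two given opposite faces of the unit cube. By Lemmas \ref{lem:sparse}(i) and \ref{lem:dense}, the threshold for this event is $p_s=e^{-\lambda_s}$. Theorem \ref{thm:main} gives the exponent $d$ there for every base $N$. Proposition \ref{prop:phases}(iii) shows that the connectivity threshold satisfies $p_c\leq p_s^{d-1}<p_s$ for every $N\geq2$. Orzechowski (\cite{Orz}) separated the two thresholds for large $N$.

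\begin{example}Brownian loop soups.\end{example}
\noindent
These do not satisfy Assumption \ref{ass}, but the planar soup provides an independent check. Its outermost cluster boundaries form a ${\rm CLE}_\kappa$, with $\kappa=4$ at the critical intensity (\cite{SW}). The corresponding arm exponent is $(12-\kappa)(\kappa+4)/(8\kappa)$ (\cite{GNQ}), which equals $2$ at $\kappa=4$. We conjecture that the critical loop soup in $\BR^3$ has two-arm exponent $3$.

\begin{thebibliography}{99}
\bibitem{BT} Benjamini I. and Tassion V. Homogenization via sprinkling. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 53} (2017).
\bibitem{vdB} van den Berg J. A note on disjoint-occurrence inequalities for marked Poisson point processes. {\em J. Appl. Probab.} {\bf 33} (1996), 420--426.
\bibitem{BL} Bollob\'as B. and Leader I. Edge-isoperimetric inequalities in the grid. {\em Combinatorica} {\bf 11} (1991), 299--314.
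\bibitem{Broman} Broman E.I. The existence phase transition for scale invariant Poisson random fractal models. arXiv:1803.00258.
\bibitem{BC} Broman E.I. and Camia F. Universal behavior of connectivity properties in fractal percolation models. {\em Electron. J. Probab.} {\bf 15} (2010), 1394--1414.
\bibitem{CCD} Chayes J.T., Chayes L. and Durrett R. Connectivity properties of Mandelbrot's percolation process. {\em Probab. Theory Relat. Fields} {\bf 77} (1988), 307--324.
\bibitem{CCGS} Chayes J.T., Chayes L., Grannan E. and Swindle G. Phase transitions in Mandelbrot's percolation process in three dimensions. {\em Probab. Theory Relat. Fields} {\bf 90} (1991), 291--300.
\bibitem{Gao} Gao Y. On loop-soup clusters in three dimensions and higher. arXiv:2610.38510.
\bibitem{GNQ} Gao Y., Nolin P. and Qian W. Up-to-constants estimates on four-arm events for simple conformal loop ensemble. arXiv:2504.06202.
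\bibitem{GPS} Garban C., Pete G. and Schramm O. The Fourier spectrum of critical percolation. {\em Acta Math.} {\bf 205} (2010), 19--104.
\bibitem{HW} Hurewicz W. and Wallman H. {\em Dimension Theory}. Princeton University Press (1941).
\bibitem{JL} Jego A. and Lupu T. Three-dimensional Brownian loop soup clusters. arXiv:2601.04840.
\bibitem{KLSS} Kaplan D.B., Lee J.-W., Son D.T. and Stephanov M.A. Conformality lost. {\em Phys. Rev. D} {\bf 80} (2009), 125005.
\bibitem{Kesten} Kesten H. Scaling relations for 2D-percolation. {\em Comm. Math. Phys.} {\bf 109} (1987), 109--156.
\bibitem{LP} Last G. and Penrose M. {\em Lectures on the Poisson Process}. Cambridge University Press (2018).
\bibitem{LSS} Liggett T.M., Schonmann R.H. and Stacey A.M. Domination by product measures. {\em Ann. Probab.} {\bf 25} (1997), 71--95.
\bibitem{NW} Nacu S. and Werner W. Random soups, carpets and fractal dimensions. {\em J. Lond. Math. Soc.} {\bf 83} (2011), 789--809.
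\bibitem{Orz} Orzechowski M.E. On the phase transition to sheet percolation in random Cantor sets. {\em J. Statist. Phys.} {\bf 82} (1996), 1081--1098.
\bibitem{SW} Sheffield S. and Werner W. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. {\em Ann. of Math.} {\bf 176} (2012), 1827--1917.
\bibitem{Zhou} Zhou Y. The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori. arXiv:2609.02156.
\end{thebibliography}
\end{document}
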